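# A Short Proof That SIGDV Contains Sparsely Sampled Curves on Riemannian Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proximity graphs are a standard starting point for recovering a curve from unordered samples. Marin, Maggioli, Melzi, Ohrhallinger and Wimmer showed that, on a Riemannian manifold, their SIGDV graph joins all consecutive samples of a closed curve, provided that the sampling has density $\rho<1$ and non-uniformity ratio $u<2$. We derive this theorem from a single distance inequality, which needs only the intermediate value theorem and the triangle inequality. The proof does not involve the topology of balls, the exponential map, or the existence of shortest paths. It also shows that the injectivity radius can be dropped from the sampling condition, and a small refinement extends the guarantee to $\rho\le 3/2$.

## 1. Introduction

Decorations on scanned artifacts, isolines on the globe and trajectories of rigid bodies are all curves that live in curved spaces. Often only an unordered set of their points is available, and the order has to be recovered. A practical approach is to build a graph of candidate edges and then search it for a tour. This relies on knowing that no correct edge is missing from the graph.

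Marin *et al.* [MMM+24, Theorem 2] give such a guarantee for SIGDV, the intersection of the Spheres-of-Influence graph with the dual Voronoi graph. Their proof passes through seven auxiliary statements. It first determines the topology of the intersection of the curve with a ball, using the exponential map and the genus of a growing neighborhood of the curve. It then converts this information into distance bounds, and it ends with four cases for the nearest neighbors of the endpoints of an edge.

However, both graphs are defined by distances alone, and the required distances can be bounded directly. This note offers:

- a self-contained proof of the full theorem, consisting of one short lemma applied once for each of the two graphs;
- weaker hypotheses at no extra cost, since the proof works in every length space and does not use the injectivity radius;
- as a by-product, the larger range $\rho\le 1+1/u$ for $u\le2$.

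## 2. Related work

We review the arguments closest to ours and indicate which ideas we take from them.

**Euclidean curve reconstruction** under local feature size conditions goes back to Amenta *et al.* [ABE98], who showed that a disk meeting a curve in several components contains a point of the medial axis. Two devices that we use come from this line of work: walking until the closest piece of the curve changes, and certifying a Delaunay edge by a curve point equidistant from its endpoints. The $\rho$-sampling condition is due to Ohrhallinger *et al.* [OMW16], and the planar case of the theorem to Marin *et al.* [MOW22].

The most economical related argument that we know is that of Bjerkevik [Bje22, Section 3.1], who shows that consecutive samples are Delaunay neighbors in $\mathbb R^n$. He proves that the closest-point map is continuous, deduces that it maps a segment over an arc of the curve, and concludes with the same triangle inequality estimate that we use. We need only one point of a path, and that path need not be shortest, so the projection and its continuity are not required. The Spheres-of-Influence graph is not part of his argument.

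**Reconstruction on Riemannian manifolds** was studied by Shah and Chatterji [SC13], whose sampling condition involves the injectivity radius of the whole manifold. Marin *et al.* [MMM+24] made this condition local (see also [Mar25]), and theirs is the only proof of the manifold theorem known to us. Our Lemma 1 strengthens their Proposition 1, which they deduce from the topology of balls. They also use the walking device, applied to connected components inside a ball. We apply it instead to two closed arcs that *share their endpoints and cover the whole curve*, and this change removes the topological stage. Our second change is to bound the nearest-neighbor distance of each endpoint separately, which removes the four cases.

## 3. Background and notations

Let $(\mathcal M,d)$ be a metric space and let $\mathcal C\subset\mathcal M$ be a closed curve, meaning a continuous injective image of a circle. We fix an orientation of $\mathcal C$ and write $[a,b]$ for the closed arc from $a$ to $b$, with $[b,b]=\{b\}$. We write $d(x,X)=\inf_{y\in X}d(x,y)$, with $d(x,\emptyset)=\infty$.

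**Definition 1** ([Blu67, Rup93]). The *medial axis* $\Gamma$ is the closure of the set of points of $\mathcal M$ whose closest point on $\mathcal C$ is not unique. The *local feature size* at $p\in\mathcal C$ is $\operatorname{lfs}(p)=d(p,\Gamma)$.

### 3.1. Curve sampling

Let $S\subset\mathcal C$ be a finite set of at least two samples. Distinct samples $a,b$ are *consecutive* if $[a,b]$ contains no other sample. Informally, $\rho$ limits the size of the gaps between samples, and $u$ limits how quickly that size can change.

**Definition 2** ([OMW16, MOW22]). For $A\subset \mathcal C$, let $\operatorname{reach}(A)=\inf_{p\in A}\operatorname{lfs}(p)$. The set $S$ is a *$\rho,u$-sampling* if, for all consecutive samples $a,b$,

$$\min\big(d(p,a),d(p,b)\big)<\rho\,\operatorname{reach}([a,b])\qquad\text{for all }p\in[a,b],\tag{1}$$

and if, with $z$ denoting the sample preceding $a$,

$$\max\big(d(z,a),d(a,b)\big)<u\,\min\big(d(z,a),d(a,b)\big).\tag{2}$$

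### 3.2. Differential geometry

We need only one property of the ambient space.

**Definition 3.** $(\mathcal M,d)$ is a *length space* if $d(p,q)$ is the infimum of the lengths of the paths from $p$ to $q$, for all $p,q\in\mathcal M$.

The geodesic distance of a connected Riemannian manifold is defined as such an infimum. This covers every dimension, with or without boundary, complete or not.

Marin *et al.* impose (1) with $\operatorname{lfs}(p)$ replaced by $\min(\operatorname{lfs}(p),i_{\mathcal M}(p))$, where $i_{\mathcal M}$ is the injectivity radius. This can only decrease the right-hand side. Hence every $\rho,u$-sampling in their sense is also one in the sense of Definition 2.

## 4. Method

We first bound distances between different parts of the curve (Section 4.1), and then apply the bound to SIGDV (Section 4.2). Complete proofs are collected in Appendix A.

### 4.1. Distances between two arcs

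Cut the curve into two arcs. A path from one arc to the other passes through a point equidistant from both. That point either lies on the medial axis or has one of the two cuts as its closest point on the curve. Each alternative bounds the length of the path from below.

**Lemma 1.** *Let $\mathcal M$ be a length space and let $\mathcal C=A\cup B$, with $A$ and $B$ compact. For all $p\in A$ and $q\in B$,*

$$d(p,q)\ \ge\ \min\big(\operatorname{lfs}(p),\ d(p,A\cap B)\big).$$

### 4.2. SIGDV graph on manifolds

**Definition 4** ([Tou88, MMM+24]). For $a\in S$, let $\delta_{NN}(a)=d(a,S\setminus\{a\})$. Two distinct samples $a,b$ are joined:

- in the *Spheres-of-Influence graph* (SIG), if $d(a,b)\le\delta_{NN}(a)+\delta_{NN}(b)$;
- in the *dual Voronoi graph*, if their Voronoi cells meet, that is, if $d(m,a)=d(m,b)=d(m,S)$ for some $m\in\mathcal M$;
- in *SIGDV*, if they are joined in both graphs.

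For the dual Voronoi graph, we cut the curve at the two endpoints of an edge. For the SIG, we cut it at the two samples adjacent to one endpoint, and find that the sphere of influence of that endpoint has radius at least half the length of the edge.

**Theorem 1.** *Let $\mathcal C$ be a closed curve in a length space, and let $S$ be a $\rho,u$-sampling of $\mathcal C$ with $\rho\le1$ and $u\le2$. Then any two consecutive samples are joined in the SIGDV of $S$.*

By Section 3.2, this contains Theorem 2 of [MMM+24].

## 5. Applications

The same argument gives three further facts. None of them is needed for Theorem 1.

### 5.1. Sparser samplings

When a path meets the medial axis, the proof of Lemma 1 ignores the rest of the path. Counting that part as well improves the constant.

**Proposition 1.** *The conclusion of Theorem 1 holds whenever $1<u\le2$ and $\rho\le1+1/u$. In particular, $\rho\le3/2$ suffices.*

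### 5.2. Ties in the Voronoi diagram

As in [MMM+24], we certify a Voronoi edge by a common point of two cells. When shortest paths exist, as they do on every complete manifold, no third cell contains that point.

**Proposition 2.** *In the setting of Theorem 1, let $a,b$ be consecutive, and let $m\in[a,b]$ satisfy $d(m,a)=d(m,b)=r$. Then every path from $m$ to a sample other than $a$ and $b$ has length greater than $r$.*

### 5.3. Multiple curves

The proof of Lemma 1 does not use the connectedness of $\mathcal C$. Theorem 1 therefore holds for a finite disjoint union of closed curves, each with at least two samples, where $\Gamma$ is the medial axis of the union. In both applications of the lemma, it suffices to add the other curves to $B$.

## 6. Conclusions

The SIGDV guarantee follows from one inequality between two arcs that cover the curve. In the original proof, the injectivity radius serves to exclude balls that contain the whole curve and miss the medial axis. Such balls do not affect our inequality, which explains why that hypothesis can be removed.

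Like the original theorem, our result ensures that the correct edges are present, but it does not distinguish them from the other edges of SIGDV. We have not addressed how to extract the correct cycle, or whether the bound $1+1/u$ is optimal on manifolds.

## Appendix A: Proofs

The first two proofs make up the entire argument for the main theorem.

**Lemma 1.** *Let $\mathcal M$ be a length space and let $\mathcal C=A\cup B$, with $A$ and $B$ compact. For all $p\in A$ and $q\in B$,*

$$d(p,q)\ \ge\ \min\big(\operatorname{lfs}(p),\ d(p,A\cap B)\big).$$

*Proof.* Take any path from $p$ to $q$, and let $L$ be its length. The continuous function $d(\cdot,A)-d(\cdot,B)$ is nonpositive at $p$ and nonnegative at $q$, so it vanishes at some point $x$ of the path. By compactness, each of $A$ and $B$ then contains a point of $\mathcal C$ closest to $x$.

If these two points differ, then $x\in\Gamma$ and $L\ge d(p,x)\ge\operatorname{lfs}(p)$. Otherwise they are one point $c\in A\cap B$, and

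$$L\ \ge\ d(p,x)+d(x,q)\ \ge\ d(p,x)+d(x,c)\ \ge\ d(p,c)\ \ge\ d(p,A\cap B).\tag{3}$$

Taking the infimum over all paths proves the claim. ∎

**Theorem 1.** *Let $\mathcal C$ be a closed curve in a length space, and let $S$ be a $\rho,u$-sampling of $\mathcal C$ with $\rho\le1$ and $u\le2$. Then any two consecutive samples are joined in the SIGDV of $S$.*

*Proof.* Let $a,b$ be consecutive. By the intermediate value theorem, some $m\in[a,b]$ has $d(m,a)=d(m,b)=:r$. The triangle inequality and condition (1) at $m$ give

$$\tfrac12\, d(a,b)\ \le\ r\ <\ \operatorname{lfs}(p)\qquad\text{for all }p\in[a,b].\tag{4}$$

*Dual Voronoi graph.* Take $A=[a,b]$ and $B=[b,a]$. Then $A\cap B=\{a,b\}$ and $S\subset B$, so Lemma 1 and (4) give

$$d(m,S)\ \ge\ \min\big(\operatorname{lfs}(m),\,r\big)\ =\ r.$$

Hence $m$ lies in the Voronoi cells of both $a$ and $b$.

*SIG.* Let $z$ be the sample preceding $a$, and take $A=[z,a]\cup[a,b]$ and $B=[b,z]$. Then $A\cap B=\{z,b\}$ and $S\setminus\{a\}\subset B$, so Lemma 1, (4) and (2) give

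$$\delta_{NN}(a)\ \ge\ \min\big(\operatorname{lfs}(a),\,d(a,z),\,d(a,b)\big)\ \ge\ \tfrac12\, d(a,b).$$

Reversing the orientation gives the same bound for $\delta_{NN}(b)$. Hence $\delta_{NN}(a)+\delta_{NN}(b)\ge d(a,b)$. ∎

The remaining proofs concern only the additions of Section 5.

**Proposition 1.** *The conclusion of Theorem 1 holds whenever $1<u\le2$ and $\rho\le1+1/u$. In particular, $\rho\le3/2$ suffices.*

*Proof.* In the first case of the proof of Lemma 1 we have $x\in\Gamma$, so $d(x,q)\ge d(x,B)=d(x,A)\ge\operatorname{reach}(A)$. Since $L\ge d(p,x)+d(x,q)$, the lemma improves to

$$d(p,q)\ \ge\ \min\big(\operatorname{lfs}(p)+\operatorname{reach}(A),\ d(p,A\cap B)\big).\tag{5}$$

Keep the notation and the two cuts from the proof of Theorem 1, and let $\ell=d(a,b)$. Condition (1) at $m$ gives $\operatorname{reach}([a,b])\ge r/\rho\ge\ell/(2\rho)$. The same estimate on $[z,a]$, together with (2), gives $\operatorname{reach}([z,a])\ge d(z,a)/(2\rho)\ge\ell/(2\rho u)$.

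For the first cut, $\operatorname{lfs}(m)+\operatorname{reach}(A)\ge2r/\rho\ge r$, so (5) yields $d(m,S)\ge r$. For the second cut,

$$\operatorname{lfs}(a)+\operatorname{reach}(A)\ \ge\ \frac{\ell}{2\rho}\Big(1+\frac1u\Big)\ \ge\ \frac{\ell}{2},$$

so (5) and (2) yield $\delta_{NN}(a)\ge\ell/2$. The bound for $b$ is symmetric. ∎

**Proposition 2.** *In the setting of Theorem 1, let $a,b$ be consecutive, and let $m\in[a,b]$ satisfy $d(m,a)=d(m,b)=r$. Then every path from $m$ to a sample other than $a$ and $b$ has length greater than $r$.*

*Proof.* Let the path have length $L$ and end at the sample $q$. Follow the proof of Lemma 1 with $p=m$, $A=[a,b]$ and $B=[b,a]$. If $x\in\Gamma$, then $L\ge\operatorname{lfs}(m)>r$ by (4). Otherwise $c\in\{a,b\}$ is the only point of $\mathcal C$ closest to $x$. Since $q\ne c$, the second inequality in (3) is strict, and so $L>r$. ∎
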